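\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Jac}{\mathcal{P}}
\newcommand{\md}{\operatorname{mod}}
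\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dimv}{\mathbf{dim}}

\begin{document}

\title[QPs and reddening sequences]{Quivers with potentials and reddening sequences: non-degeneracy, amalgamation and generic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-degeneracy of a potential is a condition on infinitely many sequences of mutations. We prove that, if the quiver has a reddening sequence, it suffices to check that one sequence. We then establish a local-to-global principle: a quiver with potential is non-degenerate and has a reddening sequence as soon as this holds on the sets of vertices that are pairwise joined, in both directions, by non-zero paths of the Jacobian algebra. Consequently, any two such quivers with potentials can be amalgamated along a common restriction. These results are applied to show that the generic basis of an upper cluster algebra depends on the non-degenerate potential used to define it. This happens already for the torus with one boundary marked point, and some generic bases do not come from any potential with real coefficients.
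\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{DWZ1,DWZ2}, Derksen, Weyman and Zelevinsky modeled skew-symmetric cluster algebras on quivers with potentials (QPs). The model requires the potential to be \emph{non-degenerate}: no sequence of QP-mutations may produce a 2-cycle. Such potentials exist over $\C$, but the proof finds them outside a countable union of hypersurfaces and gives no way of recognizing one. Non-degeneracy of a given potential has been proved by means of rigidity \cite{DWZ1}, of suitable gradings \cite{TV}, or of a description of the whole mutation class. The last route is the one taken for surfaces by Labardini-Fragoso \cite{L1,L4} and by Cerulli Irelli and Labardini-Fragoso \cite{CL}, and for the quiver $X_7$ by Ladkani \cite{Lad}. In this paper we give a finite, necessary and sufficient criterion for non-degeneracy that applies to every quiver with a reddening sequence. It leads to a general way of constructing both non-degenerate potentials and reddening sequences. The potentials so constructed are flexible enough to show that the generic basis of an upper cluster algebra is not determined by the cluster algebra.

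The paper is organized as follows. Section \ref{sec:background} collects what we need about QPs, reddening sequences, torsion classes and cluster categories. In Section \ref{sec:criterion} we prove our first main result, Theorem \ref{thm:criterion}: a potential is non-degenerate if and only if no 2-cycle appears when it is mutated along one reddening sequence, chosen at will. For quivers with a reddening sequence, non-degeneracy is therefore a Zariski-open and decidable condition (Corollary \ref{coro:open}). The proof attaches to the sequence a walk through the torsion classes of the Jacobian algebra, and shows that the hyperplanes crossed by such a walk detect 2-cycles.

Section \ref{sec:local} contains the second main result. Call a QP \emph{reddening} if it is non-degenerate and its quiver has a reddening sequence. Theorem \ref{thm:gluing} says that if all paths from a vertex $a$ to a vertex $b$ vanish in the Jacobian algebra, then the QP is reddening provided it becomes so upon deleting $a$ and upon deleting $b$. Iterating, we obtain a local-to-global principle (Theorem \ref{thm:local}). In Section \ref{sec:amalgamation} we use it to prove that two reddening QPs with a common restriction are always restrictions of a single reddening QP, given by an explicit formula (Theorem \ref{thm:amalgam}). Forgetting potentials, two quivers with reddening sequences can be glued along any common full subquiver, and the result has a reddening sequence once sufficiently many arrows are added from one side to the other. When the common subquiver is empty, this is the theorem of Cao and Li on triangular extensions \cite{CaL}.

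In Section \ref{sec:generic} we turn to bases. Following Geiss, Leclerc and Schr\"oer \cite{GLeS} and Plamondon \cite{P}, a Jacobi-finite QP has a set of generic Caldero-Chapoton functions. Qin \cite{Q} proved that for a reddening QP they form a basis of the upper cluster algebra with principal coefficients, the \emph{generic basis}. Its cluster monomials do not depend on the potential. For almost all surfaces with boundary nothing does, since the non-degenerate potential is unique \cite{GLaS1}. We show that in general the basis does depend on it. By amalgamation we produce quivers on which every configuration of points and hyperplanes gives a non-degenerate potential, and we read the incidences of the configuration from the generic basis. Theorem \ref{thm:generic} draws three consequences: the two non-degenerate potentials of the torus with one boundary marked point give different generic bases; a connected quiver can have arbitrarily many generic bases; and there is a generic basis that no real potential yields.

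All our results concern quivers with reddening sequences. We obtain no criterion for the remaining quivers, and we do not settle the question, raised at the end of \cite{CL}, of whether the admissibility condition is invariant under QP-mutation. The ground field is $\C$ throughout.

\section{Algebraic and combinatorial background}\label{sec:background}

\subsection{Quivers with potentials}\label{subsec:QPs}

Our reference is \cite{DWZ1}, and our conventions are those of \cite{CL}. Quivers are finite and loop-free, paths are composed as functions, and modules are finite-dimensional left modules. We write $Q(i,j)$ for the number of arrows from $i$ to $j$. The Jacobian algebra $\Lambda=\Jac(Q,S)$ is the quotient of the complete path algebra by the closed ideal generated by the cyclic derivatives $\partial_\gamma S$, and $\m$ denotes the ideal generated by the arrows. Thus $e_j\Lambda e_i$ is topologically spanned by the paths from $i$ to $j$. The QP is \emph{Jacobi-finite} if $\dim\Lambda<\infty$. We denote the simple module at $i$ by $\mathsf{S}_i$, and the standard basis of $\R^n=\R^{Q_0}$ by $\e_1,\ldots,\e_n$.

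If $Q$ is 2-acyclic, the mutation $\mu_k(Q,S)$ is a reduced QP whose quiver is $\mu_k(Q)$, possibly with some 2-cycles added. Mutation is an involution up to right-equivalence, and it preserves Jacobi-finiteness.

\begin{defi} A QP $(Q,S)$ is \emph{mutable along} a sequence of vertices $\kk=(k_1,\ldots,k_\ell)$ if $\mu_{k_s}\cdots\mu_{k_1}(Q,S)$ is 2-acyclic for $s=0,\ldots,\ell$. It is \emph{non-degenerate} if it is mutable along every sequence.
\end{defi}

By a polynomial function of $S$ we mean a polynomial in finitely many of its coefficients. According to \cite[Corollary 7.4]{DWZ1}, for every 2-acyclic quiver there are countably many non-zero polynomial functions whose simultaneous non-vanishing implies non-degeneracy. Since $\C$ is uncountable, this gives the following.

\begin{prop}\label{prop:very-general} Given countably many non-zero polynomial functions of the potentials on a 2-acyclic quiver, there is a non-degenerate potential at which none of them vanishes.
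\end{prop}

For $I\subseteq Q_0$, the \emph{restriction} $(Q|_I,S|_I)$ consists of the full subquiver on $I$ and the terms of $S$ supported on it. Its Jacobian algebra, denoted by $\Lambda_I$, is the quotient of $\Lambda$ by the closed ideal generated by the $e_v$ with $v\notin I$. Restrictions of non-degenerate QPs are non-degenerate \cite[Corollary 22]{L1}.

\subsection{Reddening sequences}\label{subsec:reddening}

Let $Q$ be 2-acyclic, and set $b_{ij}=Q(j,i)-Q(i,j)$. We use the $\mathbf{c}$-vectors and $\g$-vectors of \cite{FZ4}. A sequence of vertices is a \emph{reddening sequence} if all $\mathbf{c}$-vectors of the seed it leads to are negative. Equivalently \cite{BDP,NZ}, the $\g$-vectors of the final cluster are $-\e_1,\ldots,-\e_n$ in some order. Acyclic quivers have reddening sequences \cite{BDP}.

\begin{thm}[Muller \cite{Mu}]\label{thm:Muller} If $Q$ has a reddening sequence, then so do its mutations and its full subquivers.
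\end{thm}

By \cite[Theorem 1.7]{DWZ2}, mutating the initial seed at $k$ transforms $\g$-vectors by the map $\phi_k^Q:\R^n\to\R^n$ given by
\begin{equation}\label{eq:phi}
\phi_k^Q(\theta)_k=-\theta_k,\qquad
\phi_k^Q(\theta)_j=\theta_j+[b_{jk}]_+\theta_k-b_{jk}\min(\theta_k,0)\quad (j\neq k).
\end{equation}
This map is linear on each of the half-spaces $\theta_k\geq 0$ and $\theta_k\leq 0$.

The next fact is well known, cf.\ \cite[Section 8]{BDP}. Because it is usually stated for non-degenerate potentials, we recall why mutability along the sequence is enough.

\begin{prop}\label{prop:Jacobi-finite} A QP that is mutable along a reddening sequence is Jacobi-finite.
\end{prop}

\begin{proof} We use Nagao's construction \cite[Section 3]{N} (see also \cite[Section 7]{K}), whose only input is the chain of $\ell$ derived equivalences that \cite{KY} attaches to the sequence. It realizes the module category of the $s^{\operatorname{th}}$ mutated QP as the tilt of $\md\Lambda$ at a torsion-free class $\cF_s$, in such a way that the classes of the simple objects are the $\mathbf{c}$-vectors. We have $\cF_0=0$, and for each $s$ there is a module $B_s$ with the following property: either $\cF_s\subseteq\cF_{s-1}$, or every module in $\cF_s$ has a two-step filtration with one factor in $\cF_{s-1}$ and the other a direct sum of copies of $B_s$. All final $\mathbf{c}$-vectors are negative, so $\cF_\ell=\md\Lambda$. Hence the Loewy length of every finite-dimensional module is at most the sum of the Loewy lengths of $B_1,\ldots,B_\ell$. Applying this to the truncations of $\Lambda$ we see that $\dim\Lambda<\infty$.
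\end{proof}

\subsection{Torsion classes and semistability}\label{subsec:torsion}

Let $\Lambda$ be a finite-dimensional algebra with $n$ simple modules, and let $\tors\Lambda$ be the poset of torsion classes of $\md\Lambda$. Two torsion classes are \emph{adjacent} if one covers the other in this poset. We write $\cT^\perp$ for the torsion-free class of $\cT$. For $\theta\in\R^n$, a module $M$ is \emph{$\theta$-semistable} if $\theta\cdot\dimv(M)=0$ and $\theta\cdot\dimv(X)\leq 0$ for every submodule $X$.

Each functorially finite torsion class $\cT$ corresponds to a basic two-term silting complex \cite{AIR}. The classes $[P^0]-[P^{-1}]$ of its indecomposable summands form a basis of $\Z^n$, and we denote by $C(\cT)\subseteq\R^n$ the cone they span. In particular, $C(\md\Lambda)$ is the positive orthant and $C(0)$ is the negative orthant.

\begin{thm}\label{thm:tau-tilting} Let $\cT$ be a functorially finite torsion class.
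\begin{enumerate}
\item \cite{AIR,DIJ} The torsion classes $\cT'$ adjacent to $\cT$ are precisely those given by the $n$ mutations of its silting complex; in particular they are functorially finite. The cones $C(\cT)$ and $C(\cT')$ share the facet spanned by the common summands, and lie on opposite sides of it.
\item \cite{BST,Y} If $\theta$ is in the interior of $C(\cT)$, there are no non-zero $\theta$-semistable modules.
\item \cite{BST,Y} If $\cT'\subset\cT$ are adjacent and $\theta$ is in the relative interior of their common facet, the $\theta$-semistable modules are those in $\cT\cap\cT'^\perp$.
\end{enumerate}
\end{thm}

In (3) the category $\cT\cap\cT'^\perp$ is non-zero and independent of $\theta$. Therefore,
\begin{equation}\label{eq:normal}
\text{the common facet spans the hyperplane $\dimv(M)^\perp$, for every non-zero $M\in\cT\cap\cT'^\perp$.}
\end{equation}

We shall also use the following elementary case of Jasso's reduction \cite{J}.

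\begin{lemma}\label{lemma:intervals} Let $e\in\Lambda$ be an idempotent and $\overline{\Lambda}=\Lambda/\Lambda e\Lambda$.
\begin{enumerate}
\item The poset $\tors\overline{\Lambda}$ is the interval of $\tors\Lambda$ formed by the classes contained in $\md\overline{\Lambda}$.
\item The rule $\cT\mapsto\cT\cap\md\overline{\Lambda}$ is an isomorphism from the interval of $\tors\Lambda$ formed by the classes containing $\Lambda e$ onto $\tors\overline{\Lambda}$.
\end{enumerate}
Neither identification changes the categories $\cT\cap\cT'^\perp$ for $\cT'\subseteq\cT$.
\end{lemma}

\begin{proof} Everything about (1) is clear, since $\md\overline{\Lambda}$ is a Serre subcategory. For (2), put $\overline{M}=M/\Lambda eM$. A torsion class containing $\Lambda e$ contains $M$ if and only if it contains $\overline{M}$. As $M\mapsto\overline{M}$ is right exact, the inverse map is $\mathcal{U}\mapsto\{M\mid\overline{M}\in\mathcal{U}\}$. Finally, $\Lambda e\in\cT'$ implies $\cT'^\perp\subseteq\md\overline{\Lambda}$, and $\Hom(M,X)=\Hom(\overline{M},X)$ for every $\overline{\Lambda}$-module $X$.
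\end{proof}

\subsection{Cluster categories}\label{subsec:cluster-cat}

Let $(Q,S)$ be 2-acyclic and Jacobi-finite. Its cluster category $\cC(Q,S)$ is $\Hom$-finite and 2-Calabi-Yau, and has a canonical cluster-tilting object $T=T_1\oplus\cdots\oplus T_n$ \cite{A}. We normalize it so that $\Hom(T,-)$ takes values in $\md\Lambda$ and sends $T_i$ to $\Lambda e_i$. We write $\ind_T$ for the index with respect to $T$.

\begin{thm}\label{thm:cluster-cat} With this notation, the following hold.
\begin{enumerate}
\item \cite{KY} There is a triangle equivalence $\cC(\mu_k(Q,S))\to\cC(Q,S)$ sending the canonical cluster-tilting object to $\mu_k(T)$.
\item \cite[Section 4]{AIR} Basic cluster-tilting objects are in bijection with functorially finite torsion classes of $\md\Lambda$, compatibly with mutation. The cone of a torsion class is spanned by the indices of the summands of the corresponding object. The objects $T$ and $T[1]$ correspond to $\md\Lambda$ and $0$.
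\item \cite{DK} A rigid object $X$ is determined by its index, and $\ind_{\mu_k(T)}X=\phi_k^Q(\ind_TX)$.
\end{enumerate}
\end{thm}

\section{One reddening sequence detects non-degeneracy}\label{sec:criterion}

\begin{defi}\label{def:walk} A \emph{walk} for a finite-dimensional algebra $\Lambda$ is a finite sequence of torsion classes
$$
\md\Lambda=\cT_0,\ \cT_1,\ \ldots,\ \cT_r=0
$$
in which consecutive terms are adjacent. It need not be monotone, and repetitions are allowed. By Theorem \ref{thm:tau-tilting}, all its terms are functorially finite. Its \emph{$s^{\operatorname{th}}$ facet} is $C(\cT_{s-1})\cap C(\cT_s)$, and its \emph{type} is the sequence $(H_1,\ldots,H_r)$ of hyperplanes spanned by the facets.
\end{defi}

\begin{lemma}\label{lemma:walk-of-sequence} Let $Q$ be a 2-acyclic quiver.
\begin{enumerate}
\item If $(Q,S)$ is mutable along a reddening sequence $\kk$, then $\Jac(Q,S)$ has a walk whose type depends only on $Q$ and $\kk$.
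\item If $(Q,S)$ is non-degenerate and Jacobi-finite, and $\Jac(Q,S)$ has a walk, then $Q$ has a reddening sequence.
\end{enumerate}
\end{lemma}

\begin{proof} Suppose $(Q,S)$ is Jacobi-finite and mutable along $(k_1,\ldots,k_\ell)$, and put $T^s=\mu_{k_s}\cdots\mu_{k_1}(T)$. By parts (1) and (3) of Theorem \ref{thm:cluster-cat}, the index of a summand of $T^s$ with respect to $T^s,T^{s-1},\ldots,T^0$ is obtained from a standard basis vector by the same maps \eqref{eq:phi} as the $\g$-vector of the corresponding cluster variable. So indices and $\g$-vectors coincide, and the sequence is reddening if and only if $T^\ell\cong T[1]$. Both statements now follow from Theorem \ref{thm:cluster-cat}(2), using Proposition \ref{prop:Jacobi-finite} for the first one.
\end{proof}

Here is the first main result of the paper.

\begin{thm}\label{thm:criterion} Let $\kk$ be a reddening sequence of a 2-acyclic quiver $Q$. A potential $S$ on $Q$ is non-degenerate if and only if $(Q,S)$ is mutable along $\kk$.
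\end{thm}

It will be deduced from the following comparison principle, which we shall need again in Section \ref{sec:local}.

\begin{prop}\label{prop:comparison} Let $S$ and $S'$ be Jacobi-finite potentials on a 2-acyclic quiver $Q$ whose Jacobian algebras have walks of the same type. If $S'$ is non-degenerate, then so is $S$.
\end{prop}

\begin{proof} The proof has three steps. We first show that the type of a walk tells in which orthant each of its facets lies. We then show that having walks of the same type is preserved by mutation, and finally that it prevents 2-cycles.

\begin{lemma}\label{lemma:signs} Consider a walk of type $(H_1,\ldots,H_r)$, a vertex $i$, and a point $\theta$ in the relative interior of the $s^{\operatorname{th}}$ facet. If $H_s=\e_i^\perp$, then $\theta_i=0$. Otherwise $\theta_i$ is non-zero and has sign $(-1)^c$, where $c$ is the number of $s'<s$ with $H_{s'}=\e_i^\perp$.
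\end{lemma}

\begin{proof} The module $\mathsf{S}_i$ is semistable at every point of $\e_i^\perp$. By Theorem \ref{thm:tau-tilting} and \eqref{eq:normal}, the $i^{\operatorname{th}}$ coordinate therefore vanishes nowhere in the interior of a cone $C(\cT_s)$, and nowhere in the relative interior of a facet with $H_s\neq\e_i^\perp$. Its sign is positive on the interior of $C(\cT_0)$, is preserved across the facets with $H_s\neq\e_i^\perp$, and changes across the others.
\end{proof}

\begin{lemma}\label{lemma:rotation} Let $S$ and $S'$ be Jacobi-finite potentials on a 2-acyclic quiver $Q$ whose Jacobian algebras have walks of the same type. Then for every vertex $k$, the Jacobian algebras of $\mu_k(Q,S)$ and $\mu_k(Q,S')$ have walks of the same type.
\end{lemma}

\begin{proof} By Theorem \ref{thm:cluster-cat}, a walk for $\Jac(Q,S)$, of type $(H_1,\ldots,H_r)$, is the same as a sequence of cluster-tilting objects $T=U_0,\ldots,U_r=T[1]$ related by successive mutations. Then
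$$
\mu_k(T),\ U_0,\ \ldots,\ U_r,\ \mu_k(T)[1]
$$
defines a walk for the Jacobian algebra of $\mu_k(Q,S)$. Its first and last facets are spanned by the indices of the $T_j$ and of the $T_j[1]$, with $j\neq k$, so both lie in $\e_k^\perp$. Its other facets are the images of the old ones under $\phi_k^Q$. By Lemma \ref{lemma:signs}, each old facet lies in one of the two half-spaces on which $\phi_k^Q$ is linear, and the old type says in which. Hence the new type depends only on $Q$, $k$ and $(H_1,\ldots,H_r)$.
\end{proof}

\begin{lemma}\label{lemma:no-2-cycles} Let $(Q,S)$ and $(Q',S')$ be reduced Jacobi-finite QPs such that $Q'$ is 2-acyclic and $Q$ is obtained from $Q'$ by adding a (possibly empty) collection of 2-cycles. If their Jacobian algebras $\Lambda$ and $\Lambda'$ have walks of the same type, then $Q=Q'$.
\end{lemma}

\begin{proof} Suppose that $Q$ has a 2-cycle through $i$ and $j$, so that
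\begin{equation}\label{eq:more-arrows}
Q(i,j)>Q'(i,j)\quad\text{and}\quad Q(j,i)>Q'(j,i).
\end{equation}
Let $\Omega\subseteq\R^n$ be the union of the interiors of the cones and the relative interiors of the facets of the walk for $\Lambda$. This set is connected, and contains the open positive and negative orthants. At any point of $\Omega$, the dimension vectors of the semistable modules lie on a line. So $\mathsf{S}_i$ and $\mathsf{S}_j$ cannot both be semistable, and the image of $\Omega$ under $\theta\mapsto(\theta_i,\theta_j)$ avoids the origin of $\R^2$. This image is connected and contains $(1,1)$ and $(-1,-1)$. It therefore meets every ray in at least one of the two remaining open quadrants. Exchanging $i$ and $j$ if necessary, we may assume that this is the quadrant $\theta_i>0>\theta_j$.

Put $m=Q(i,j)\geq1$, and choose $\theta\in\Omega$ with $\theta_i+m\theta_j=0$ and $\theta_j<0$. Since $S$ is reduced, $\Lambda e_i$ has a quotient $M$ of dimension vector $\e_i+m\e_j$, with basis $e_i$ and the $m$ arrows $i\to j$. Its proper submodules are supported at $j$, so $M$ is $\theta$-semistable. Thus $\theta$ lies in the relative interior of some facet of the walk, say the $s^{\operatorname{th}}$ one, and $H_s=(\e_i+m\e_j)^\perp$ by \eqref{eq:normal}.

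Now let $\theta'$ be in the relative interior of the $s^{\operatorname{th}}$ facet of the walk for $\Lambda'$. By Lemma \ref{lemma:signs} we have $\theta'_j<0$. By \eqref{eq:normal} there is a $\theta'$-semistable $\Lambda'$-module $M'$ of dimension vector $d(\e_i+m\e_j)$ with $d>0$. Since $\theta'_j<0$, the module $\mathsf{S}_j$ is not a quotient of $M'$. Hence $M'_j$ is spanned by the images of $M'_i$ under the arrows $i\to j$ of $Q'$, and $dm\leq d\,Q'(i,j)$. This contradicts \eqref{eq:more-arrows}.
\end{proof}

We can now finish the proof of Proposition \ref{prop:comparison}. For any vertex $k$, the quiver of $\mu_k(Q,S')$ is $\mu_k(Q)$, and that of $\mu_k(Q,S)$ is obtained from it by adding 2-cycles. By Lemmas \ref{lemma:rotation} and \ref{lemma:no-2-cycles}, none are added, and the two mutated potentials again satisfy the hypotheses of the proposition. By induction, $(Q,S)$ is mutable along every sequence.
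\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}] Suppose $(Q,S)$ is mutable along $\kk$, and let $S'$ be any non-degenerate potential on $Q$. By Proposition \ref{prop:Jacobi-finite} and Lemma \ref{lemma:walk-of-sequence}(1), both potentials are Jacobi-finite and their Jacobian algebras have walks of the same type. So $S$ is non-degenerate by Proposition \ref{prop:comparison}. The converse is trivial.
\end{proof}

\begin{coro}\label{coro:open} Let $Q$ have a reddening sequence. There is an integer $d$ such that non-degeneracy of a potential on $Q$ depends only on its terms of length at most $d$, and is a non-empty Zariski-open condition on their coefficients. For finite potentials with algebraic coefficients, it is decidable.
\end{coro}

\begin{proof} These are properties of mutability along one fixed sequence. Indeed, $\mu_k(Q,S)$ is 2-acyclic if and only if the matrices of the quadratic part of the premutated potential have maximal rank. Where a given choice of maximal minors is non-zero, the reduction procedure of \cite{DWZ1} computes the terms of length at most $r$ of the mutated potential, as regular functions of the terms of length at most $2r$ of $S$ (see \cite[Sections 4 and 7]{DWZ1}). Now use induction on the length of the sequence.
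\end{proof}

\begin{remark} It is known that, for a \emph{non-degenerate} potential, a reddening sequence forces Bridgeland's stability scattering diagram \cite{Br} to agree with the cluster scattering diagram \cite{Mou,Q}. Theorem \ref{thm:criterion} goes in the opposite direction, from the walls crossed by one sequence to non-degeneracy. Two ideas in its proof are borrowed. Lemma \ref{lemma:rotation} adapts the rotation of reddening sequences from \cite{BHIT,Mu}, and projecting a path to a coordinate subspace, as in Lemma \ref{lemma:no-2-cycles}, is how Muller treats full subquivers in \cite{Mu}.
\end{remark}

\section{A local-to-global principle}\label{sec:local}

\begin{defi} A QP is \emph{reddening} if it is non-degenerate and its quiver has a reddening sequence.
\end{defi}

Reddening QPs are Jacobi-finite by Proposition \ref{prop:Jacobi-finite}. Their mutations and restrictions are reddening, by Theorem \ref{thm:Muller} and Subsection \ref{subsec:QPs}. Our second main result is a partial converse of the statement about restrictions.

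\begin{thm}\label{thm:gluing} Let $(Q,S)$ be a 2-acyclic QP with Jacobian algebra $\Lambda$, and let $a$ and $b$ be vertices such that $e_b\Lambda e_a=0$. If the restrictions of $(Q,S)$ to $Q_0\setminus\{a\}$ and to $Q_0\setminus\{b\}$ are reddening, then $(Q,S)$ is reddening.
\end{thm}

\begin{proof} Write $\Lambda^a$, $\Lambda^b$ and $\Lambda^{ab}$ for the Jacobian algebras of the restrictions obtained by deleting $a$, $b$, and both. These three restrictions are reddening. Fix a reddening sequence for each of their quivers.

\emph{Step 1: $\Lambda$ is finite-dimensional.} Every path that starts at $a$ and visits $b$ vanishes. So $\Lambda e_a=\Lambda^be_a$ is finite-dimensional, and $\m^{L}\Lambda e_a=0$ for some $L$. Since $\Lambda^a$ is finite-dimensional, some power $\m^{L'}$ lies in the closure of $\Lambda e_a\Lambda$. Hence $\m^{L+L'}=0$.

\emph{Step 2: $\Lambda$ has a walk whose type depends only on $Q$ and the three fixed sequences.} Let $w^a$, $w^b$ and $w^{ab}$ be the walks for $\Lambda^a$, $\Lambda^b$ and $\Lambda^{ab}$ given by Lemma \ref{lemma:walk-of-sequence}(1). By Lemma \ref{lemma:intervals}(1), we can follow $w^a$ and then $w^{ab}$ backwards, obtaining a sequence of adjacent classes
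$$
\md\Lambda^a,\ \ldots,\ 0,\ \ldots,\ \md\Lambda^{ab}\qquad\text{in }\tors\Lambda^a.
$$
We lift this sequence to $\tors\Lambda$ by Lemma \ref{lemma:intervals}(2), with $e=e_a$. The lift of $\md\Lambda^a$ is $\md\Lambda$. The hypothesis $e_b\Lambda e_a=0$ says that the torsion class $\md\Lambda^b$ contains $\Lambda e_a$, and so this class is the lift of $\md\Lambda^b\cap\md\Lambda^a=\md\Lambda^{ab}$. We may therefore continue with $w^b$, from $\md\Lambda^b$ down to $0$. Isomorphisms onto intervals preserve adjacency, so the result is a walk for $\Lambda$.

By Lemma \ref{lemma:intervals}, the categories $\cT\cap\cT'^\perp$ of its steps are those of the steps of $w^a$, $w^{ab}$ and $w^b$. By \eqref{eq:normal}, the normal vectors of its facets are the normal vectors of the facets of these three walks, padded with zeros. This proves Step 2.

\emph{Step 3: there is a non-degenerate potential $S'$ on $Q$ with $e_b\Jac(Q,S')e_a=0$.} Let $A_r$ be the path algebra of $Q$ modulo the paths of length $r$. For any potential $W$, the equality $e_b\Jac(Q,W)e_a=0$ holds if and only if the linear map
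$$
\bigoplus_{\gamma\in Q_1}e_bA_r\otimes A_re_a\longrightarrow e_bA_re_a,\qquad (u_\gamma\otimes v_\gamma)_\gamma\longmapsto\sum_\gamma u_\gamma(\partial_\gamma W)v_\gamma,
$$
is surjective for every $r$. For each $r$, choose a maximal minor of this map that does not vanish at $W=S$. Applying Proposition \ref{prop:very-general} to these minors gives $S'$.

The restrictions of $S'$ are non-degenerate, so $S'$ satisfies the hypotheses of the theorem as well. By Steps 1 and 2, both $S$ and $S'$ are Jacobi-finite, and their Jacobian algebras have walks of the same type. Lemma \ref{lemma:walk-of-sequence}(2), applied to $S'$, shows that $Q$ has a reddening sequence. Proposition \ref{prop:comparison} shows that $S$ is non-degenerate.
\end{proof}

\begin{defi} A set $I$ of vertices of a QP is \emph{tight} if $e_j\Lambda_Ie_i\neq0$ for all $i,j\in I$.
\end{defi}

Since $\Lambda_I$ is a quotient of $\Lambda$, any two vertices of a tight set are joined in both directions by paths that are non-zero in $\Lambda$.

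\begin{thm}\label{thm:local} A 2-acyclic QP is reddening if and only if its restriction to every tight set of vertices is reddening.
\end{thm}

\begin{proof} Necessity has already been noted. For sufficiency, we show by induction on $|I|$ that the restriction to every set $I$ is reddening. If $I$ is tight, this is the hypothesis. If not, there are $a,b\in I$ with $e_b\Lambda_Ie_a=0$, and Theorem \ref{thm:gluing} applies to $(Q|_I,S|_I)$.
\end{proof}

\begin{coro}\label{coro:one-way} Let $(Q,S)$ be a 2-acyclic QP such that for all $i\neq j$ at least one of the spaces $e_j\Lambda e_i$ and $e_i\Lambda e_j$ is zero. Then $S$ is non-degenerate and Jacobi-finite, and $Q$ has a reddening sequence.
\end{coro}

\begin{proof} Tight sets have at most one element.
\end{proof}

\begin{ex} Neither conclusion of Theorem \ref{thm:gluing} survives without the vanishing hypothesis. All proper full subquivers of the oriented 3-cycle are acyclic, yet its zero potential is degenerate. All proper full subquivers of the quiver of the once-punctured torus are acyclic too, yet this quiver has no reddening sequence \cite{BDP,Mu}.
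\end{ex}

\section{Amalgamation}\label{sec:amalgamation}

The hypothesis of Theorem \ref{thm:gluing} can always be arranged by adding arrows. Let $(Q',S')$ and $(Q'',S'')$ be reddening QPs with vertex sets $I'$ and $I''$. Suppose that they have the same restriction $(Q^\circ,S^\circ)$ to $I=I'\cap I''$, and let $Q'\cup Q''$ be the union of the two quivers along $Q^\circ$. Fix $L\geq1$ such that all paths of length $L$ vanish in $\Jac(Q^\circ,S^\circ)$.

\begin{defi}\label{def:amalgam} A \emph{bridge} is a path of $Q'\cup Q''$ of length at most $L+1$ that starts in $I'\setminus I$, ends in $I''\setminus I$, and has all its other vertices in $I$. An \emph{amalgam} of $(Q',S')$ and $(Q'',S'')$ is a QP $(Q,S)$ of the following form.
\begin{itemize}
\item The quiver $Q$ is obtained from $Q'\cup Q''$ by adding, for each bridge $p$, an arrow $t_p$ from the end of $p$ to its start, and then any number of further arrows from $I''\setminus I$ to $I'\setminus I$.
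\item The potential is $S=S'+S''-S^\circ+\sum_p t_p\,p$, where the sum runs over all bridges.
\end{itemize}
\end{defi}

An amalgam is 2-acyclic, and its restrictions to $I'$ and $I''$ are $(Q',S')$ and $(Q'',S'')$.

\begin{thm}\label{thm:amalgam} Every amalgam of two reddening QPs is reddening.
\end{thm}

\begin{proof} Call a path of $Q$ \emph{crossing} if it goes from $I'\setminus I$ to $I''\setminus I$, and let $\cN$ be the closed ideal of $\Lambda=\Jac(Q,S)$ generated by the crossing paths. We claim that $\cN=0$.

Every crossing path contains a crossing subpath $p$ whose intermediate vertices lie in $I$, and such a $p$ uses none of the added arrows. If its length is at most $L+1$, then $p=\partial_{t_p}S$ vanishes in $\Lambda$. Otherwise $p=\beta u\alpha$, where $\alpha$ and $\beta$ are arrows and $u$ is a path of $Q^\circ$ of length at least $L$. Since $u$ vanishes in $\Lambda_I=\Jac(Q^\circ,S^\circ)$, it is equal in $\Lambda$ to a possibly infinite linear combination of paths $u'$, each visiting some vertex $v\notin I$. Each $\beta u'\alpha$ has a \emph{proper} crossing subpath: the part up to $v$ if $v\in I''$, and the part from $v$ on if $v\in I'$. Hence $\cN$ is contained in the closure of $\m\cN+\cN\m$. By induction it is contained in the closure of $\m^r$ for every $r$, and the claim follows.

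Thus no tight set meets both $I'\setminus I$ and $I''\setminus I$. The restriction to a tight set is then a restriction of $(Q',S')$ or of $(Q'',S'')$, hence is reddening. Now apply Theorem \ref{thm:local}.
\end{proof}

The following consequence does not mention potentials.

\begin{coro}\label{coro:quivers} Let $Q'$ and $Q''$ be quivers with reddening sequences, on vertex sets $I'$ and $I''$, that have the same full subquiver on $I=I'\cap I''$. There is an integer $N$ with the following property: if we add to $Q'\cup Q''$ at least $N$ arrows $b\to a$ for every $a\in I'\setminus I$ and $b\in I''\setminus I$, then the resulting quiver has a reddening sequence. If $I=\varnothing$, one can take $N=0$.
\end{coro}

\begin{proof} Restrict a non-degenerate potential on $Q'\cup Q''$ to $I'$ and to $I''$. This gives two reddening QPs with a common restriction. Let $N$ be the number of bridges, and apply Theorem \ref{thm:amalgam}.
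\end{proof}

\begin{remark}\begin{enumerate}
\item The case $I=\varnothing$ of Corollary \ref{coro:quivers} is the theorem on triangular extensions of \cite{CaL}. A different generalization of that theorem, based on shuffling sequences of disjoint subquivers, is given in \cite{BMRYZ}.
\item In particular, if deleting either $a$ or $b$ from a quiver leaves a quiver with a reddening sequence, then the whole quiver has one for all but finitely many values of the entry $b_{ab}$ of its exchange matrix.
\item Theorem \ref{thm:amalgam} asks for no general position of $S'$ relative to $S''$. This is the feature exploited in the next section.
\end{enumerate}
\end{remark}

\section{Dependence of the generic basis on the potential}\label{sec:generic}

Let $(Q,S)$ be a reddening QP, and let $\mathsf{I}_i$ be the injective envelope of $\mathsf{S}_i$. For $\g\in\Z^n$, the $F$-polynomial
$$
F_M=\sum_{\dd}\chi(\operatorname{Gr}_{\dd}(M))\,y^{\dd}\qquad\text{of}\qquad
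M=\ker\Big(f:\bigoplus_i\mathsf{I}_i^{[-g_i]_+}\longrightarrow\bigoplus_i\mathsf{I}_i^{[g_i]_+}\Big)
$$
takes a constant value $F^S_{\g}$ as $f$ runs over a dense open set of homomorphisms \cite{P}. Here $\operatorname{Gr}_{\dd}(M)$ is the variety of submodules of dimension vector $\dd$. With $\widehat{y}_j=y_j\prod_ix_i^{b_{ij}}$, set
$$
\cB(Q,S)=\{\,x^{\g}F^S_{\g}(\widehat{y}_1,\ldots,\widehat{y}_n)\mid\g\in\Z^n\,\}.
$$

\begin{thm}[Qin \cite{Q}; see also \cite{GLaS2}]\label{thm:Qin} The set $\cB(Q,S)$ is a basis, over the ring of Laurent polynomials in $y_1,\ldots,y_n$, of the upper cluster algebra of $Q$ with principal coefficients.
\end{thm}

This is the \emph{generic basis}. The theorem is stated in \cite{Q} for a non-degenerate potential on the framed quiver; $S$ is one, by Theorem \ref{thm:amalgam} with $I=\varnothing$. Setting all $y_j=0$ in a basis element recovers $x^{\g}$. Hence $\cB(Q,S)=\cB(Q,S')$ if and only if $F^S_{\g}=F^{S'}_{\g}$ for all $\g$. Since $F$-polynomials have constant term $1$, the same is true if bases are compared up to rescaling their elements by Laurent monomials in the $y_j$.

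\begin{defi}\label{def:incidence-quiver} Let $m\geq2$ and $N\geq1$, let $A$ and $B$ be disjoint finite sets, and totally order $A\cup B$ so that $A$ precedes $B$. The quiver $Q(m,N,A,B)$ has vertex set $\{1,2\}\sqcup A\sqcup B$ and the following arrows:
\begin{itemize}
\item $m$ arrows $z_1,\ldots,z_m:1\to2$, whose span we denote by $V$;
\item for each $a\in A$, one arrow $p_a:2\to a$ and $m-1$ arrows $q_{a,1},\ldots,q_{a,m-1}:a\to1$;
\item for each $b\in B$, one arrow $p_b:2\to b$ and one arrow $q_b:b\to1$;
\item $N$ arrows $w\to u$ for each pair $u<w$ in $A\cup B$.
\end{itemize}
\end{defi}

For $a\in A$ and $b\in B$, the full subquiver on $\{1,2,a,b\}$ is as follows, where $z$, $q_a$ and $t$ stand for $m$, $m-1$ and $N$ parallel arrows.
$$
\xymatrix@C=4.5pc@R=3pc{
1\ar[r]^{z} & 2\ar[d]^{p_b}\ar[dl]_(.3){p_a}\\
a\ar[u]^{q_a} & b\ar[l]^{t}\ar[ul]^(.3){q_b}
}
$$

Every 3-cycle of $Q(m,N,A,B)$ has the form $1\to2\to u\to1$. So the cubic part of any potential $S$ can be written as
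\begin{equation}\label{eq:cubic}
\sum_{a\in A}\sum_{k=1}^{m-1}q_{a,k}\,p_a\,v_{a,k}+\sum_{b\in B}q_b\,p_b\,v_b,\qquad v_{a,k},\,v_b\in V.
\end{equation}
We regard the elements of $V$ as linear forms on the projective space $\mathbb{P}^{m-1}$ of lines in $V^*$, and put
$$
P_a=\{v_{a,1}=\cdots=v_{a,m-1}=0\},\qquad H_b=\{v_b=0\}.
$$

\begin{prop}\label{prop:configurations} Let $Q=Q(m,N,A,B)$.
\begin{enumerate}
\item The restriction of $(Q,S)$ to $\{1,2,a\}$ is non-degenerate if and only if $P_a$ is a point, and the restriction to $\{1,2,b\}$ is non-degenerate if and only if $H_b$ is a hyperplane. In these cases the restrictions are reddening.
\item If $N\geq m(m-1)$, then every family of points $(P_a)_{a\in A}$ and hyperplanes $(H_b)_{b\in B}$ of $\mathbb{P}^{m-1}$ comes from a potential $S$ such that $(Q,S)$ is reddening.
\end{enumerate}
\end{prop}

\begin{proof} (1) The premutation at $a$ has quadratic part $\sum_k[q_{a,k}p_a]v_{a,k}$. The mutation is therefore 2-acyclic if and only if the $v_{a,k}$ are linearly independent, that is, if and only if $P_a$ is a point. In that case all the composite arrows are removed and the mutated quiver is acyclic. The zero potential on an acyclic quiver is reddening, and hence so is the restriction we started with. The argument for $b$ is the same.

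(2) Choose equations for the given points and hyperplanes. By (1), the corresponding terms of \eqref{eq:cubic} define a reddening QP on $\{1,2,w\}$ for each $w\in A\cup B$. We amalgamate these one at a time, in increasing order of $w$, taking $I=\{1,2\}$, $I''=\{1,2,w\}$ and $L=2$. The bridges from an earlier vertex $u$ to $w$ are the paths $u\to1\to2\to w$, and there are at most $m(m-1)\leq N$ of them. So each amalgam can be chosen with exactly $N$ arrows $w\to u$. The added terms have length four and do not affect \eqref{eq:cubic}. The final QP is reddening by Theorem \ref{thm:amalgam}.
\end{proof}

\begin{prop}\label{prop:incidence} Let $Q=Q(m,N,A,B)$ and suppose that $(Q,S)$ is reddening. Let $a\in A$, $b\in B$ and $\g=N\e_b-\e_a$. The coefficient of $y_1y_2y_ay_b$ in $F^S_{\g}$ is $1$ if $P_a\in H_b$, and $0$ otherwise.
\end{prop}

\begin{proof} Let $t_1,\ldots,t_N$ be the arrows $b\to a$. A homomorphism $f:\mathsf{I}_a\to\mathsf{I}_b^N$ is given by elements $f_1,\ldots,f_N\in e_a\Lambda e_b$. For general $f$ we have
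\begin{equation}\label{eq:general-f}
f_\nu\equiv\sum_{\kappa}c_{\nu\kappa}t_\kappa\pmod{\m^2},\qquad\text{with $(c_{\nu\kappa})$ an invertible matrix.}
\end{equation}
Let $M=\ker f$ and $\dd=\e_1+\e_2+\e_a+\e_b$. Recall that $\Hom(X,\mathsf{I}_a)$ is the dual of $X_a$. So a module $X$ of dimension vector $\dd$ with socle $\mathsf{S}_a$ has exactly one embedding into $\mathsf{I}_a$ up to scalars, and its image lies in $M$ if and only if all $f_\nu$ act as zero on $X$. The points of $\operatorname{Gr}_{\dd}(M)$ thus correspond to the isomorphism classes of modules $X$ such that
\begin{equation}\label{eq:conditions}
\dimv(X)=\dd,\qquad\operatorname{soc}X=\mathsf{S}_a,\qquad f_1X=\cdots=f_NX=0.
\end{equation}

The arrows act on such an $X$ by scalars, which we denote by the same letters; the scalars $z_i$ define an element $\xi\in V^*$. The condition on the socle says that all $q_{a,k}$ are zero, and that a non-zero arrow leaves each of $1$, $2$ and $b$. In particular $\xi\neq0$.

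If $q_b$ were zero, the $t_\kappa$ would be the only paths from $b$ to $a$ able to act non-trivially. They would then vanish by \eqref{eq:general-f}, and no non-zero arrow would leave $b$. So $q_b\neq0$. Cycles act nilpotently, and the cycles $b\to1\to2\to b$ force $p_b=0$. Consequently $p_a\neq0$.

Let us determine the Jacobian relations on representations of dimension vector $\dd$ in which $p_b$ and all $q_{a,k}$ are zero. Every cycle on $\{1,2,a,b\}$ contains one of these arrows. So a cyclic derivative of such a cycle can act non-trivially only if the cycle contains exactly one occurrence of them, and we differentiate with respect to it. The cycles with exactly one occurrence are $q_{a,k}p_az_i$ and $q_bp_bz_i$. The relations therefore reduce to
$$
p_a\,v_{a,k}(\xi)=0\quad(k=1,\ldots,m-1)\qquad\text{and}\qquad v_b(\xi)\,q_b=0.
$$
As $p_a$ and $q_b$ are non-zero, they say that $[\xi]=P_a$ and $[\xi]\in H_b$. Thus $\operatorname{Gr}_{\dd}(M)$ is empty if $P_a\notin H_b$.

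Suppose $P_a\in H_b$. After rescaling the bases of $X_2$, $X_1$ and $X_b$, we may assume that $p_a=q_b=1$ and that $\xi$ is a fixed representative of $P_a$. Any values of the $t_\kappa$ now define a $\Lambda$-module with socle $\mathsf{S}_a$. The only paths from $b$ to $a$ able to act non-trivially on it are the $t_\kappa$ and the $p_az_iq_b$. By \eqref{eq:general-f}, the equations $f_\nu X=0$ have exactly one solution $(t_1,\ldots,t_N)$. So \eqref{eq:conditions} has one solution up to isomorphism, and $\operatorname{Gr}_{\dd}(M)$ is a point.
\end{proof}

\begin{thm}\label{thm:generic} The generic basis depends on the choice of non-degenerate potential. More precisely:
\begin{enumerate}
\item The quiver of the torus with one boundary component and one marked point has two non-degenerate potentials with different generic bases.
\item For every $r\geq1$ there is a connected quiver with $2r+2$ vertices that has a reddening sequence and at least $(r+1)^r$ different generic bases.
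\item There is a reddening QP $(Q,S)$ with $23$ vertices such that $\cB(Q,S)\neq\cB(Q,S')$ for every non-degenerate potential $S'$ with real coefficients.
\end{enumerate}
\end{thm}

\begin{proof} (1) The quiver of this surface is $Q(2,1,\{a\},\{b\})$. Write $q_a=q_{a,1}$, and consider
$$
S_{\mathrm{tame}}=q_ap_az_1+q_bp_bz_2,\qquad
S_{\mathrm{wild}}=q_ap_az_1+q_bp_bz_1+t\,p_bz_2q_a.
$$
Every path from $a$ to $b$ contains $p_bz_1q_a$ or $p_bz_2q_a$. The first of these vanishes in both Jacobian algebras, because the derivative with respect to $p_a$ is $z_1q_a$. The second vanishes because $\partial_{q_b}S_{\mathrm{tame}}=p_bz_2$ and $\partial_tS_{\mathrm{wild}}=p_bz_2q_a$. Both QPs are therefore reddening, by Proposition \ref{prop:configurations}(1) and Theorem \ref{thm:gluing}. We have $P_a\in H_b$ for $S_{\mathrm{wild}}$ but not for $S_{\mathrm{tame}}$. By Proposition \ref{prop:incidence}, the two bases differ at $\g=\e_b-\e_a$.

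(2) Take $m=N=2$ and $|A|=|B|=r$, so that the $H_b$ are points of $\mathbb{P}^1$. Fix $r$ distinct points $P_a$. Each $H_b$ can be chosen equal to any one of them or to none, which gives $(r+1)^r$ incidence relations. Apply Propositions \ref{prop:configurations}(2) and \ref{prop:incidence}.

(3) Take $m=3$, $N=6$, $|A|=9$ and $|B|=12$. By Proposition \ref{prop:configurations}(2), there is a reddening QP $(Q,S)$ that realizes the Hesse configuration: the nine inflection points of a smooth plane cubic and the twelve lines through pairs of them. Suppose a real non-degenerate potential $S'$ had the same generic basis. By Propositions \ref{prop:configurations}(1) and \ref{prop:incidence}, it would define nine points and twelve lines of the real projective plane with the same incidences. These points are distinct, since they lie on different sets of lines. Any two of them lie on one of the twelve lines, and each of these lines contains exactly three of them. So the points are not collinear and no line contains exactly two of them, contrary to the Sylvester--Gallai theorem.
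\end{proof}

\begin{remark} Geiss, Labardini-Fragoso and Schr\"oer showed in \cite{GLaS1} that the quiver in Theorem \ref{thm:generic}(1) has exactly two non-degenerate potentials up to right-equivalence, one with tame and one with wild Jacobian algebra; this explains our notation. The tame one gives the bangle functions \cite{GLaS3}. They also showed that for every other surface with non-empty boundary the non-degenerate potential is unique. Hence, among the surfaces considered in \cite{CL}, this torus is the only one whose generic Caldero-Chapoton functions depend on the potential.
\end{remark}

By Corollary \ref{coro:open}, non-degeneracy on a quiver with a reddening sequence is governed by finitely many algebraic conditions. We do not know whether the same is true of the generic basis.

\begin{question} Can a single quiver with a reddening sequence have infinitely many generic bases?
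\end{question}

\end{document}
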